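\documentclass[prd,aps,nofootinbib,notitlepage,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\def \nn {\nonumber}
\newcommand{\F}{\mathcal{F}}
\allowdisplaybreaks

\begin{document}
\title{Nuclear motion in neutrino-nucleus DIS and an exact probe for short range correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study charged-current neutrino-nucleus deep inelastic scattering under the hypothesis that only nucleons in short range correlation (SRC) pairs are modified, allowing nucleons and pairs to move arbitrarily. The modification functions proposed so far then cease to be universal. From moments of three structure functions we construct one that is exactly universal, at leading twist and to all orders in $\alpha_s$. It is independent of Fermi motion, binding, pair center-of-mass motion, neutron excess and pair abundance. For carbon, iron and lead it gives a vanishing $3\times3$ determinant that needs no nuclear or free-nucleon input. We prove that it generates every motion-independent polynomial identity among moments of order above two, and that two structure functions admit none. We also obtain necessary and sufficient conditions for the hypothesis and a sharp lower bound on the SRC scale factor $a_2$.
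\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Neutrinos couple to quarks through a current that changes flavor and violates parity. Neutrino deep inelastic scattering (DIS) therefore separates quarks from antiquarks, which inclusive photon exchange cannot do. Its small cross section calls for heavy targets, and the measurements of NuTeV \cite{NuTeV}, CHORUS \cite{CHORUS} and MINERvA \cite{MINERvA} were made on nuclei such as carbon, iron and lead. Their interpretation depends on how a nucleus changes parton distribution functions (PDFs).

The best known change is the EMC effect, a depletion of the per-nucleon structure function at $0.3<x<0.7$ \cite{EMC}. Its size is linearly correlated with the scale factor $a_2$, which measures the abundance of short range correlation (SRC) pairs \cite{Weinstein}. This suggests that only paired nucleons are modified, and that a pair has the same structure in every nucleus \cite{HenRMP}. The hypothesis is usually tested by asking whether the nuclear modification is one function of $x$ times one number for each nucleus. This factorization was noticed early \cite{Date}, obtained at leading order in effective field theory \cite{Chen}, and used to extract a universal function from electron data \cite{Schmookler,Segarra20}.

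Huang, Xu and Yang carried the test over to neutrino DIS \cite{HXY}. They proposed that
\begin{equation}\label{RM}
R_M=\frac{2Z}{A}\,\frac{R-1}{a_2^A}
\end{equation}
is independent of the nucleus, where $R$ is the ratio of nuclear to free $F_2$ or $xF_3$, and they called for new observables. The factorized form has since been applied to neutral currents \cite{YHX} and used in a global PDF fit \cite{nCTEQ}. Paakkinen clarified its isospin structure and normalization ambiguity, and extended its scaling relations to all observables linear in the PDFs \cite{Paakkinen}. Most recently, Zheng et al.\ expressed it as a rank-one condition on a matrix of modifications \cite{Zheng}.

In all these tests, the motion of the unpaired nucleons and of the pair as a whole is either neglected or absorbed into the universal function. Absorbing it is exact only if its effect is proportional to the pair abundance, which the SRC hypothesis does not imply. Motion is known to be important for this question \cite{WTM}, and it has been included for light nuclei by using calculated nuclear wave functions \cite{Segarra21}. The outcome then depends on that input.

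In this work we eliminate the motion instead of calculating it. We use the cluster convolution formula and its factorization in moments, both of which are standard \cite{Jaffe,FS}. Motion multiplies the moments of all structure functions by the same factor, and neutrino DIS provides enough structure functions to cancel the factors of both nucleons and pairs. The result is the universal function in Eq.~(\ref{U}) and the determinant in Eq.~(\ref{det}). To our knowledge these identities, and the proofs of their uniqueness and completeness, are new. The work is analytic, and no data are fitted.

Sec.~\ref{sec:formalism} states the SRC hypothesis with nuclear motion. Sec.~\ref{sec:moments} introduces modification factors for moments and shows what remains of Eq.~(\ref{RM}). The universal function is derived in Sec.~\ref{sec:universality}, and its uniqueness and completeness are proved in Sec.~\ref{sec:unique}. Sec.~\ref{sec:conclusion} concludes.

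\section{Formalism for structure functions with nuclear motion}
\label{sec:formalism}

For a target of mass $M_A$, let $x=AQ^2/(2p_A\cdot q)$, so that $0<x\le A$. The charged-current cross section per nucleon is
\begin{equation}
\frac{d^2\sigma^{\nu(\bar\nu)}}{dx\,dy}=\frac{G_F^2E\,M_A/A}{2\pi(1+Q^2/M_W^2)^2}
\left[Y_+F_2^{\nu(\bar\nu)}-y^2F_L^{\nu(\bar\nu)}\pm Y_-\,xF_3^{\nu(\bar\nu)}\right],
\end{equation}
with $Y_\pm=1\pm(1-y)^2$. The $y$ dependence separates the structure functions for each beam. We average them over $\nu$ and $\bar\nu$ and define three channels,
\begin{equation}
\F_3=F_3\,,\qquad \F_2=F_2/x\,,\qquad \F_L=F_L/x\,.
\end{equation}
We work at leading twist, with exact isospin symmetry and two massless quark doublets with unitary mixing. The averaged structure functions then depend only on the flavor singlets $V=\sum_q(q-\bar q)$, $\Sigma=\sum_q(q+\bar q)$ and $g$. To all orders in $\alpha_s$,
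\begin{equation}\label{fact}
\F_3=c_3\otimes V\,,\qquad \F_{i}=c_{i,q}\otimes\Sigma+c_{i,g}\otimes g\quad(i=2,L)\,,
\end{equation}
where $(f\otimes f')(x)=\int (dz/z)\,f(z)f'(x/z)$ and the coefficient functions do not depend on the target. Protons and neutrons have the same $V$, $\Sigma$ and $g$, so these channels need no correction for neutron excess.

Everywhere below, $\F_L$ may be replaced by $F_2/x$ at a second value of $Q^2$, which by evolution also has the form (\ref{fact}). With either choice, the matrix taking the moments of $(V,\Sigma,g)$ to those of the three channels is triangular with nonzero diagonal at lowest nontrivial order. We take it to be invertible.

The SRC hypothesis says that a nucleus is an incoherent mixture of unmodified nucleons, labeled $N$, and of pairs, labeled $P$, whose internal structure does not depend on their motion or on the nucleus. Let $z$ be the light-cone momentum per nucleon of a nucleon or pair, in units of $p_A^+/A$. The hypothesis is then
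\begin{equation}\label{hyp}
f^A=h_A\otimes f^N+k_A\otimes f^P\,,\qquad f=V,\ \Sigma,\ g\,.
\end{equation}
Here $f^N$ vanishes above $x=1$. The per-nucleon pair distribution $f^P$ vanishes above $x=2$, and includes the relative motion inside the pair as well as any change of its quark structure. The kernels $h_A$ and $k_A$ are nonnegative distributions on $[0,A]$ and $[0,A/2]$, and may contain delta functions. They obey only
\begin{equation}\label{sumrules}
\int h_A\,dz=1-C_A\,,\qquad \int k_A\,dz=C_A\,,\qquad \int z\,(h_A+k_A)\,dz=1\,,
\end{equation}
where $C_A=2n^A_{src}/A>0$ is the fraction of paired nucleons. We call such kernels admissible. The kernel $h_A$ is the sum of the proton and neutron distributions, which need not be alike. As in Ref.~\cite{HXY}, $a_2^A$ denotes the abundance ratio $C_A/C_d$ to the deuteron.

Eq.~(\ref{hyp}) is the hypothesis under test, and is not a theorem of QCD \cite{Jaffe}. It contains the factorized form of Refs.~\cite{Schmookler,nCTEQ,Paakkinen,Zheng}, for singlet PDFs, as the static case
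\begin{equation}\label{static}
h_A=(1-C_A)\,\delta(z-1)\,,\qquad k_A=C_A\,\delta(z-1)\,.
\end{equation}
Convolutions commute with each other. Hence Eq.~(\ref{hyp}) is preserved by evolution, with kernels independent of $Q^2$, and Eq.~(\ref{fact}) gives
\begin{equation}\label{hypF}
\F_i^A=h_A\otimes\F_i^N+k_A\otimes\F_i^P\,,\qquad i=2,3,L\,,
\end{equation}
with the same two kernels in every channel.

\section{Modification factors for moments}
\label{sec:moments}

For a target $T$ and real $s\ge2$, define
\begin{equation}
M_i^T(s)=\int_0^\infty dx\,x^{s-1}\F_i^T(x)\,,\qquad
\rho_i^A(s)=\frac{M_i^A(s)}{M_i^N(s)}\,,\qquad r_i(s)=\frac{M_i^P(s)}{M_i^N(s)}\,.
\end{equation}
Write $\hat h_A(s)=\int z^{s-1}h_A\,dz$, and likewise $\hat k_A(s)$. The moments of Eq.~(\ref{hypF}) are
\begin{equation}\label{master}
M_i^A=\hat h_A\,M_i^N+\hat k_A\,M_i^P\,,\qquad\text{that is,}\qquad
\rho_i^A(s)=\hat h_A(s)+\hat k_A(s)\,r_i(s)\,.
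\end{equation}

Consider first the static case (\ref{static}), where $(\rho_i^A-1)/a_2^A=C_d(r_i-1)$ is universal. The same holds pointwise in $x$. If $R$ is the measured per-nucleon ratio, the factor $2Z/A$ in Eq.~(\ref{RM}) thus introduces a nuclear dependence, since it equals $1$, $0.93$ and $0.79$ for C, Fe and Pb. The factor arises from giving bound protons and neutrons mirror distributions, which is incompatible with $np$ pairing when $A\ne2Z$ \cite{Paakkinen}.

Dropping this factor does not restore universality once there is motion. At $s=3$, Eqs.~(\ref{sumrules}) and (\ref{master}) give exactly
\begin{equation}\label{s3}
\rho_i^A(3)-1=v_A+\hat k_A(3)\,[r_i(3)-1]\,,\qquad v_A=\int(z-1)^2(h_A+k_A)\,dz\,.
\end{equation}
The variance $v_A$ is about $0.01$, which is comparable to a modification of a few percent. It is set mostly by the Fermi momentum rather than by $a_2^A$.

What survives in a single channel is an inequality. Let $s>2$ and $r_i(s)>0$. Let $\mu$ be the probability measure formed by $h_A$ and $k_A$ together, and assign the weight $w=1$ to unpaired nucleons and $w=r_i(s)$ to pairs. H\"older's inequality gives
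\begin{equation}
1=\int z\,d\mu\le\left(\int w\,z^{s-1}d\mu\right)^{\frac1{s-1}}\left(\int w^{-\frac1{s-2}}d\mu\right)^{\frac{s-2}{s-1}}.
\end{equation}
The first integral on the right is $\rho_i^A$, and the second is $1-C_A+C_A\,r_i^{-1/(s-2)}$. Therefore
\begin{equation}\label{envelope}
\frac{[\rho_i^A(s)]^{-1/(s-2)}-1}{a_2^A}\;\le\;C_d\left([r_i(s)]^{-1/(s-2)}-1\right).
\end{equation}
The right-hand side is universal, so a depletion measured in any nucleus sets a minimum depletion for the pair. Equality holds for $z\propto w^{-1/(s-2)}$. The bound is thus sharp whenever these two values of $z$ lie in the allowed ranges.

\section{Universality of SRC}
\label{sec:universality}

The term $\hat h_A$ in Eq.~(\ref{master}) is the same in all channels. It cancels in a difference,
\begin{equation}\label{diff}
\rho_i^A(s)-\rho_j^A(s)=\hat k_A(s)\,[r_i(s)-r_j(s)]\,,
\end{equation}
which removes the Fermi motion and binding of the unpaired nucleons. The remaining nuclear factor cancels in a ratio of two differences. We arrive at the universal modification function
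\begin{equation}\label{U}
\boxed{\;U^A(s)\equiv\frac{\rho_L^A(s)-\rho_3^A(s)}{\rho_2^A(s)-\rho_3^A(s)}
=\frac{r_L(s)-r_3(s)}{r_2(s)-r_3(s)}\equiv U(s)\;}
\end{equation}
It is a property of the pair alone, for all admissible kernels and all $A$ and $Z$.

If $r_2=r_3\ne r_L$, one uses the reciprocal. The construction is empty only if all three $r_i(s)$ coincide. At $s=2$ the parton momentum sum rule forces their common value to be one, so the pair would have to share its momentum among $V$, $\Sigma$ and $g$ exactly as a free nucleon does. If it does not, some difference $r_i-r_j$ is nonzero at $s=2$. By analyticity it then vanishes at isolated values of $s$ at most.

The free nucleon can be eliminated as well. By Eq.~(\ref{master}), the vector $(M_2^A,M_3^A,M_L^A)$ lies for every nucleus in the plane spanned by the nucleon and pair vectors. Any three such vectors are linearly dependent. For the targets of Ref.~\cite{HXY},
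\begin{equation}\label{det}
\det\begin{pmatrix}
M_2^{\rm C}(s)&M_3^{\rm C}(s)&M_L^{\rm C}(s)\\
M_2^{\rm Fe}(s)&M_3^{\rm Fe}(s)&M_L^{\rm Fe}(s)\\
M_2^{\rm Pb}(s)&M_3^{\rm Pb}(s)&M_L^{\rm Pb}(s)
\end{pmatrix}=0\qquad\text{for all }s\ge2\,.
\end{equation}
This relation contains only nuclear structure functions. It needs no value of $a_2$, no spectral function, and no proton or deuteron data.

Eqs.~(\ref{U}) and (\ref{det}) also survive multiplying the three moments of any target by a common factor depending on $s$. They are therefore insensitive to the overall normalization of each data set, and to whether $x$ is defined with $M_A/A$ or with the proton mass. The relative normalization of the $\nu$ and $\bar\nu$ fluxes and their energy dependence do not cancel.

The cancellation can be carried out directly in $x$. For $T=A$ or $P$, define
\begin{equation}
D_{ij}^T=\F_i^T\otimes\F_j^N-\F_j^T\otimes\F_i^N\,.
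\end{equation}
On inserting Eq.~(\ref{hypF}), the two terms $h_A\otimes\F_i^N\otimes\F_j^N$ cancel. For any two nuclei $A$ and $B$ this leaves
\begin{equation}\label{xspace}
D_{ij}^A=k_A\otimes D_{ij}^P\,,\qquad D_{23}^A\otimes D_{L3}^B=D_{L3}^A\otimes D_{23}^B\,.
\end{equation}
Since $\F^N$ vanishes above one, $D_{ij}^A(x)$ involves nuclear data only at values above $x$. The first identity therefore holds in the EMC region even if Eq.~(\ref{hyp}) fails at smaller $x$. It also gives an approximate test that needs only $F_2$ and $xF_3$: the function $D_{23}^A(x)/a_2^A$ depends on the nucleus only through the shape of $k_A$. The measured center-of-mass width of pairs stays between about $140$ and $170$ MeV from carbon to lead \cite{Cohen}.

Table~\ref{tab} compares these functions in an example where the hypothesis holds by construction. We take $s=3$ and mean $z=1$ for both nucleons and pairs, with
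\begin{equation}\label{example}
\hat h_A(3)=(1-C_A)\left(1+\frac{k_F^2}{5m^2}\right),\qquad
\hat k_A(3)=C_A\left(1+\frac{\sigma^2}{4m^2}\right),
\end{equation}
and $m=939$ MeV. The values of $a_2$ are from Ref.~\cite{Schmookler}, and those of $k_F$ are from Ref.~\cite{Moniz}, with nickel standing in for iron. The widths $\sigma$ span the measured range. We set $C_d=0.04$ and $(r_3,r_2,r_L)=(0.80,0.84,0.90)$ purely for illustration. From carbon to lead, the moment analogue of $R_M$ changes by $31\%$, or by $12\%$ without the factor $2Z/A$. The two-channel function changes by $0.3\%$, and $U$ does not change.

\begin{table}[htbp]
\caption{Modification functions at $s=3$ from Eqs.~(\ref{master}) and (\ref{example}), for an illustrative pair that is identical in the three nuclei.}
\label{tab}
\begin{tabular}{l|ccc}
\hline\hline
 & $^{12}$C & $^{56}$Fe & $^{208}$Pb\\
\hline
$a_2$ & 4.49 & 4.80 & 4.84\\
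$k_F$, $\sigma$ (MeV) & 221, 140 & 260, 155 & 265, 170\\
\hline
$10^3\,(2Z/A)(\rho_3-1)/a_2$ & $-5.80$ & $-4.83$ & $-4.01$\\
$10^3\,(\rho_3-1)/a_2$ & $-5.80$ & $-5.20$ & $-5.08$\\
$10^3\,(\rho_2-\rho_3)/a_2$ & 1.609 & 1.611 & 1.613\\
$U$ & 2.5 & 2.5 & 2.5\\
\hline\hline
\end{tabular}
\end{table}

The construction extends to several kinds of pairs. With $J$ kinds, Eq.~(\ref{master}) has $J+1$ terms, so every determinant formed from $J+2$ targets and $J+2$ channels vanishes. For a given spin and spatial state, $pp$, $nn$ and isospin-one $np$ pairs form one isospin multiplet and have equal isoscalar PDFs. Together they add only one kind. A fourth channel, such as the strange distribution, which obeys the same convolution, then gives an exact $4\times4$ identity.

The effect of these pairs on the three-channel test is explicit. Label the two kinds by their isospin $I=0,1$. Put $\alpha_I=r_{L,I}-r_{3,I}$, $\beta_I=r_{2,I}-r_{3,I}$ and $t_A=\hat k_{A,1}/\hat k_{A,0}$. Then $U^A=(\alpha_0+t_A\alpha_1)/(\beta_0+t_A\beta_1)$, and
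\begin{equation}
U^A-U^B=\frac{(t_A-t_B)(\alpha_1\beta_0-\alpha_0\beta_1)}{(\beta_0+t_A\beta_1)(\beta_0+t_B\beta_1)}\,.
\end{equation}
Only a difference between the isospin-one admixtures of the two nuclei breaks the identity.

Shadowing can be bounded in a similar way. Suppose Eq.~(\ref{hypF}) has an extra term $e_i^A(x)$ that vanishes above $x_0$. Each ratio $\rho_i^A$ then shifts by at most
\begin{equation}
\epsilon=x_0^{s-2}\,\max_i\frac{\int_0^{x_0}x\,|e_i^A|\,dx}{|M_i^N(s)|}\,.
\end{equation}
The numerator and denominator of $U^A$ each shift by at most $2\epsilon$. In terms of the unshifted ratios, and provided the denominator below is positive,
\begin{equation}
|U^A-U|\le\frac{2\epsilon\,(1+|U|)}{|\rho_2^A-\rho_3^A|-2\epsilon}\,.
\end{equation}

\section{Uniqueness and completeness of the test}
\label{sec:unique}

One may ask whether fewer structure functions would suffice. By an \emph{identity} we mean a polynomial in the observables of finitely many nuclei with $A\ge3$ that vanishes for all admissible kernels. Its coefficients may depend on $A$, $Z$, $C_A$ and the nucleon and pair PDFs. This covers every rational universal function, after clearing denominators, and every rank condition.

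We use one elementary fact. Suppose $1,z,\phi_1(z),\dots,\phi_n(z)$ are bounded and linearly independent on an interval where a kernel is bounded below by a positive constant. Their Gram matrix is invertible, so there are bounded functions $\chi_j$ on that interval with
\begin{equation}\label{dual}
\int\chi_j\,dz=\int z\chi_j\,dz=0\,,\qquad\int\phi_l\,\chi_j\,dz=\delta_{lj}\,.
\end{equation}
Adding $\sum_j\tau_j\chi_j$ with small $\tau_j$ keeps the kernel admissible and shifts its integral against $\phi_j$ by $\tau_j$. These $n$ integrals therefore fill an open set in $\mathbb R^n$. The kernels of nucleons and pairs, and those of different nuclei, can be varied independently in this way.

Consider first bins of one structure function at one $Q^2$,
\begin{equation}
O_j^A=\int w_j(x)\,\F^A(x)\,dx\,,\qquad j=1,\dots,n\,.
\end{equation}
The weights $w_j$ are bounded, linearly independent and supported in $[x_1,A]$ for some $x_1>0$. We assume that the support of $\F^N$ extends up to $x=1$. Unpaired nucleons contribute $\int h_A\phi_j\,dz$ to $O_j^A$, with
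\begin{equation}
\phi_j(z)=\int_0^1 w_j(z\xi)\,\F^N(\xi)\,d\xi\,.
\end{equation}
Suppose $\sum_jb_j\phi_j$ is a linear function $a+a'z$ on $(0,A]$. It vanishes for $z<x_1$, so it vanishes throughout. In the variable $\ln z$ it is the convolution of $W(t)=\sum_jb_jw_j(e^t)$ with $G(u)=e^{-u}\F^N(e^{-u})$.

Titchmarsh's theorem \cite{Titchmarsh} states that, for nonzero locally integrable functions with supports bounded below, the lower ends of the supports add under convolution. The support of $G$ starts at $u=0$. Hence $W$ vanishes almost everywhere below $\ln A$, and all $b_j$ are zero. Thus $1,z,\phi_1,\dots,\phi_n$ are linearly independent.

Now choose an admissible $h_A$ bounded below on $(0,A]$. By Eq.~(\ref{dual}) the $O_j^A$ fill an open set, and a polynomial that vanishes on an open set is zero. \emph{There is no nontrivial identity among finitely many bins of one structure function.} In particular, no choice of normalizing factor in Eq.~(\ref{RM}) gives exact universality, and the rank-one condition does not follow from Eq.~(\ref{hyp}).

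Consider next the moments of several channels at distinct orders $s_1,\dots,s_n>2$. Take $h_A$ and $k_A$ uniform on $[0.9,1.1]$, and use $\phi_j=z^{s_j-1}$. By Eq.~(\ref{dual}), the $2n$ numbers $\hat h_A(s_j)$ and $\hat k_A(s_j)$ fill an open set. By Eq.~(\ref{master}), the moments then fill an open subset of the linear space
\begin{equation}
\mathcal L=\bigoplus_{j=1}^n{\rm span}\left\{M^N(s_j),\,M^P(s_j)\right\},
\end{equation}
where $M^N$ and $M^P$ are vectors in the space of channels. For several nuclei one takes a copy of $\mathcal L$ for each. Every identity must vanish on this whole space.

We assume the nondegenerate case, in which $M^N(s_j)$ and $M^P(s_j)$ are linearly independent whenever there are at least two channels. With one or two channels, $\mathcal L$ is the entire space of moments, so the identity is the zero polynomial. With three channels, and $r_2\neq r_3$ after relabeling if necessary, $\mathcal L$ is defined by the vanishing of the linear forms
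\begin{equation}
\ell_j^A=\rho_L^A(s_j)-\rho_3^A(s_j)-U(s_j)\left[\rho_2^A(s_j)-\rho_3^A(s_j)\right].
\end{equation}
Use the $\ell_j^A$ as some of the coordinates. A polynomial that vanishes when they all vanish has a factor $\ell_j^A$ in each monomial. \emph{Three channels are thus necessary, and every identity among their moments of order above two follows from Eq.~(\ref{U}).}

The same argument shows that $J$ independent kinds of pairs require $J+2$ channels. The order $s=2$ is special because Eq.~(\ref{sumrules}) gives $\rho_i^A(2)-1=\hat k_A(2)[r_i(2)-1]$. There the total momentum serves as the third channel, and $[\rho_2^A(2)-1]/[\rho_3^A(2)-1]$ is universal.

All further content of the hypothesis consists of inequalities, which we now determine. A pair in the deuteron carries the whole momentum, so $k_d=C_d\,\delta(z-1)$ and
\begin{equation}\label{deut}
C_d\,r_i(s)=\rho_i^d(s)-\hat h_d(s)\,.
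\end{equation}
By Eq.~(\ref{diff}), the observable
\begin{equation}\label{K}
K_A(s)\equiv\frac{\rho_2^A(s)-\rho_3^A(s)}{\rho_2^d(s)-\rho_3^d(s)}
\end{equation}
equals $\hat k_A(s)/C_d=a_2^A\langle z^{s-1}\rangle$, where the average is over pairs. Inclusive DIS thus determines the light-cone motion of the pairs without nuclear-structure input.

Fix a decomposition (\ref{hyp}) of the deuteron, and assume that the denominator of Eq.~(\ref{K}) is nonzero at all integers $n\ge2$. For a nucleus $A$, define the sequences
\begin{align}
K_1&=a_2^A\,, & K_n&=K_A(n)\,,\nn\\
H_1&=1-a_2^AC_d\,, & H_n&=\rho_3^A(n)-K_n\left[\rho_3^d(n)-\hat h_d(n)\right].
\end{align}
\emph{The nucleus obeys Eq.~(\ref{hypF}), with the same pair as the deuteron and $C_A=a_2^AC_d$, if and only if}
\begin{gather}
\rho_L^A(n)-\rho_3^A(n)=K_n\left[\rho_L^d(n)-\rho_3^d(n)\right],\label{c1}\\
\sum_{l=0}^p(-1)^l\binom pl\frac{K_{q+l+1}}{(A/2)^{l}}\ge0\,,\qquad
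\sum_{l=0}^p(-1)^l\binom pl\frac{H_{q+l+1}}{A^{l}}\ge0\,,\label{c2}
\end{gather}
\emph{for all integers $n\ge2$ and $p,q\ge0$.} Eq.~(\ref{c1}) is the statement $U^A=U^d$.

For necessity, Eq.~(\ref{c1}) follows from Eq.~(\ref{diff}). The two sums in Eq.~(\ref{c2}) are the integrals of $z^q(1-2z/A)^pk_A/C_d$ and $z^q(1-z/A)^ph_A$, which are nonnegative.

For sufficiency we use Hausdorff's theorem \cite{Moments}. It states that a sequence $m_0,m_1,\dots$ consists of the moments of a nonnegative measure on $[0,b]$ if and only if $\sum_l(-1)^l\binom pl m_{q+l}/b^l\ge0$ for all $p,q\ge0$. Eq.~(\ref{c2}) therefore yields nonnegative kernels with the required supports and with $\hat h_A(n)=H_n$ and $\hat k_A(n)=C_dK_n$ for all $n\ge1$. A weight at $z=0$ is allowed as a limiting case and contributes nothing at $x>0$.

With Eq.~(\ref{deut}), the definition of $H_n$ gives Eq.~(\ref{master}) for $i=3$ at all integers $n\geq2$. The definition of $K_n$ then gives it for $i=2$, and Eq.~(\ref{c1}) gives it for $i=L$. The difference of the two sides of Eq.~(\ref{hypF}), multiplied by $x$, is thus an integrable function on $[0,A]$ orthogonal to all polynomials. It vanishes by the Weierstrass approximation theorem. The first two conditions in Eq.~(\ref{sumrules}) hold by the choice of $H_1$ and $K_1$. The third follows by applying the parton momentum sum rule to Eq.~(\ref{master}) at $s=2$. This completes the proof.

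The simplest consequence connects DIS with the pair abundance. H\"older's inequality gives $\langle z^{s-1}\rangle\le\langle z^s\rangle^{(s-1)/s}$, so
\begin{equation}\label{a2bound}
a_2^A\;\ge\;\frac{[K_A(s)]^{s}}{[K_A(s+1)]^{s-1}}\,,
\end{equation}
with equality when all pairs have the same $z$. If $\omega$ is the relative variance of $z$ among pairs, the right-hand side is exactly $a_2^A/(1+\omega)$ at $s=2$. For a narrow distribution and general $s$ it is approximately $a_2^A[1-s(s-1)\omega/2]$. The measured widths give $\omega\simeq\sigma^2/4m^2=0.006$ to $0.008$. The SRC hypothesis therefore predicts that the bound is saturated to within $1\%$ at $s=2$, and to about $2\%$ at $s=3$. For comparison with quasielastic data, the plateau ratio must first be converted to an abundance ratio \cite{Arrington}.

\section{Conclusion}
\label{sec:conclusion}

We have constructed a modification function for neutrino-nucleus DIS that remains exactly universal when nucleons and SRC pairs move arbitrarily. Its universality amounts to a vanishing determinant for any three nuclei. No exact test can be made from finitely many bins of one structure function, or from moments of order above two of two structure functions. With three, Eq.~(\ref{U}) generates all identities among such moments, and Eqs.~(\ref{c1}) and (\ref{c2}) express the full content of the hypothesis.

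The determinant tests whether there is a single modified component, without identifying it. An off-shell correction linear in the nucleon virtuality \cite{KP}, taken alone, also satisfies it. The connection with SRC is tested by Eq.~(\ref{a2bound}) and its near saturation, which require deuteron data.

We have not shown that real nuclei pass these tests, and the measurement is demanding. The moments extend beyond $x=1$, and target-mass \cite{Ruiz} and charm-mass effects must be corrected for. Transverse motion mixes $F_2$ into $F_L$ at order $p_\perp^2/Q^2$ \cite{Kumano}, which favors $F_2$ at a second scale as the third channel. In our example $\rho_2-\rho_3$ is below $1\%$, although the effect is larger by the factor $M_2^N/(M_2^N-M_3^N)$ in the antiquark combination $F_2-xF_3$. Present global fits do not yet resolve the flavor dependence of nuclear modifications \cite{Global}. Precise neutrino and antineutrino data on several targets would allow SRC universality to be tested without a model of nuclear motion.

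\begin{thebibliography}{99}
\bibitem{NuTeV} M.~Tzanov et al. (NuTeV), Phys. Rev. D {\bf 74}, 012008 (2006).
\bibitem{CHORUS} G.~Onengut et al. (CHORUS), Phys. Lett. B {\bf 632}, 65 (2006).
\bibitem{MINERvA} J.~Mousseau et al. (MINERvA), Phys. Rev. D {\bf 93}, 071101 (2016).
\bibitem{EMC} J.~J.~Aubert et al. (EMC), Phys. Lett. B {\bf 123}, 275 (1983).
\bibitem{Weinstein} L.~B.~Weinstein et al., Phys. Rev. Lett. {\bf 106}, 052301 (2011).
\bibitem{HenRMP} O.~Hen, G.~A.~Miller, E.~Piasetzky and L.~B.~Weinstein, Rev. Mod. Phys. {\bf 89}, 045002 (2017).
\bibitem{Date} S.~Dat\'e, K.~Saito, H.~Sumiyoshi and H.~Tezuka, Phys. Rev. Lett. {\bf 52}, 2344 (1984).
\bibitem{Chen} J.-W.~Chen, W.~Detmold, J.~E.~Lynn and A.~Schwenk, Phys. Rev. Lett. {\bf 119}, 262502 (2017).
\bibitem{Schmookler} B.~Schmookler et al. (CLAS), Nature {\bf 566}, 354 (2019).
\bibitem{Segarra20} E.~P.~Segarra et al., Phys. Rev. Lett. {\bf 124}, 092002 (2020).
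\bibitem{HXY} F.~Huang, J.~Xu and X.-H.~Yang, Phys. Rev. D {\bf 104}, 033002 (2021), arXiv:2103.07873.
\bibitem{YHX} X.-H.~Yang, F.~Huang and J.~Xu, arXiv:2305.11538.
\bibitem{nCTEQ} A.~W.~Denniston et al., Phys. Rev. Lett. {\bf 133}, 152502 (2024), arXiv:2312.16293.
\bibitem{Paakkinen} P.~Paakkinen, arXiv:2510.00252.
\bibitem{Zheng} Y.~Zheng, S.-M.~Hu, W.~Wang, J.~Xu and S.~Zhao, arXiv:2610.10104.
\bibitem{WTM} X.~G.~Wang, A.~W.~Thomas and W.~Melnitchouk, arXiv:2004.03789.
\bibitem{Segarra21} E.~P.~Segarra et al., Phys. Rev. Research {\bf 3}, 023240 (2021).
\bibitem{Jaffe} R.~L.~Jaffe, lectures at the 1985 Los Alamos School, arXiv:2212.05616.
\bibitem{FS} L.~L.~Frankfurt and M.~I.~Strikman, Phys. Rept. {\bf 160}, 235 (1988).
\bibitem{Cohen} E.~O.~Cohen et al. (CLAS), Phys. Rev. Lett. {\bf 121}, 092501 (2018).
\bibitem{Moniz} E.~J.~Moniz et al., Phys. Rev. Lett. {\bf 26}, 445 (1971).
\bibitem{Titchmarsh} E.~C.~Titchmarsh, Proc. London Math. Soc. (2) {\bf 25}, 283 (1926).
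\bibitem{Moments} J.~A.~Shohat and J.~D.~Tamarkin, {\it The Problem of Moments} (American Mathematical Society, 1943).
\bibitem{Arrington} J.~Arrington et al., Phys. Rev. C {\bf 86}, 065204 (2012).
\bibitem{KP} S.~A.~Kulagin and R.~Petti, Nucl. Phys. A {\bf 765}, 126 (2006).
\bibitem{Ruiz} R.~Ruiz et al., Prog. Part. Nucl. Phys. {\bf 136}, 104096 (2024).
\bibitem{Kumano} S.~Kumano, arXiv:2609.17955.
\bibitem{Global} {\it Global Analysis of Nuclear Parton Distribution Functions}, arXiv:2612.25767.
\end{thebibliography}

\end{document}
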